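# Adiabatic thermostatistics of the two parameter entropy: exact Lambert $W$ solutions and a sign rule for the specific heat of interacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The specific heat of the Schwämmle–Tsallis $(q,q')$ entropy is studied in the four adiabatic ensembles for classical particles with an arbitrary stable interaction. For $(q,q')\neq(1,1)$ we prove that in the thermodynamic limit, away from temperature jumps, it is positive if $\max(q,q')>1$ and negative otherwise. A finite $N$ form of this rule is derived, and the rule is extended to any number of deformation parameters. For the ideal gas, the energy and the enthalpy are found exactly for every $N$ in terms of Lambert's $W$-function. The phase space volume of the $(\mu,P,\mathsf R)$ ensemble is evaluated exactly through the complex branches of $W$. That of the $(\mu,V,\mathsf L)$ ensemble is reduced to one integral, which is evaluated with a controlled error. For an ideal gas and for hard rods under gravity, sharp bounds are obtained at any height of the container.

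PACS Number(s): 05.20.Gg, 05.70.Ce, 02.30.Gp

## 1. Introduction

An adiabatic ensemble describes a thermally insulated system which may still exchange volume or particles with its surroundings. Its members share the value of a heat function $\mathfrak H$. The four possibilities, treated together by Graben and Ray [1], are listed in Table 1. We call the last two *open*, since their particle number fluctuates. They are used in simulations because they give direct access to the entropy [2].

**Table 1.** The adiabatic ensembles.

| Ensemble | Heat function $\mathfrak H$ |
|---|---|
| $(N,V,E)$ | internal energy $E$ |
| $(N,P,H)$ | enthalpy $H=E+PV$ |
| $(\mu,V,\mathsf L)$ | Hill energy $\mathsf L=E-\mu N$ |
| $(\mu,P,\mathsf R)$ | Ray energy $\mathsf R=E+PV-\mu N$ |

Schwämmle and Tsallis [3] extended the $q$-entropy [4] by deforming the logarithm twice. If $\Sigma(\mathfrak H)$ is the phase space volume below the value $\mathfrak H$, their entropy is

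$$
S=\frac{k}{1-q'}\left[e^{(1-q')\ln_q\Sigma}-1\right],\qquad \ln_q\Sigma=\frac{\Sigma^{1-q}-1}{1-q}. \tag{1.1}
$$

The temperature and the specific heat are defined by $1/T=k\beta=\partial S/\partial\mathfrak H$ and $C=\partial\mathfrak H/\partial T$.

The adiabatic class was developed for the $q$-entropy in Ref. [5], where the volumes of the open ensembles were left as sums over $N$. Chandrashekar and Segar [6] took up the entropy (1.1). They expressed the heat functions of the ideal gas through Lambert's function by means of large $N$ approximations, and reported specific heats of both signs, in regions that depend on the ensemble. They also noted that no exact evaluation of the two open volumes was known. Corcino and Corcino [7] carried the same approximations over to a three parameter entropy. The relation between $T$ and the temperature of the zeroth law is discussed in Ref. [8] for the $q$-entropy, and in Ref. [9] for group entropies, with an application to the heat capacity of black holes.

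In this article we determine the sign of $C$ for interacting systems. It turns out to depend neither on the interaction nor on the ensemble. We also remove the approximations from the ideal gas. This corrects Ref. [6] in three respects:

- The macroscopic specific heat is positive in both mixed regions, $q'<1<q$ and $q<1<q'$, in all four ensembles.
- In the region $q<1<q'$ the macroscopic states lie on the branch $W_{-1}$.
- The open volumes used in Refs. [6,7] are in general wrong by exponentially large factors.

Section 2 collects the properties of $W$ that we need. The sign rule is proved in Section 3. The ideal gas is solved in Section 4, and gravity is included in Section 5. Section 6 contains our conclusions.

## 2. Lambert's $W$-function: real and complex branches

For $\xi\neq0$ the solutions of $we^w=\xi$ are the values $W_l(\xi)$, $l\in\mathbb Z$ [10]. A real solution belongs to $W_0$ if $w\ge-1$ and to $W_{-1}$ if $w\le-1$. With Log the principal logarithm, the complex branches obey [11]

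$$
W_l(\xi)+\operatorname{Log}W_l(\xi)=\operatorname{Log}\xi+2\pi i\,l,\qquad \xi\notin[-1/e,0]. \tag{2.1}
$$

On the unit circle $|we^w|\ge1/e$. For $|\xi|<1/e$, Rouché's theorem therefore gives exactly one solution with $|w|<1$. This solution is analytic in $\xi$ and vanishes at $\xi=0$, so it is $W_0(\xi)$.

## 3. Adiabatic ensembles: general formulation and the sign rule

### 3.1 Temperature and specific heat

Consider particles in $D$ dimensions with the Hamiltonian $\sum_i p_i^2/2m+U$, where $U$ is any function of the positions. Let $Y$ be the part of the heat function that does not involve the momenta. It consists of $U$ together with $PV$ and $-\mu N$ where these occur. Integration over the momenta gives the familiar form [1,12]

$$
\Sigma(\mathfrak H)=\int\frac{(\mathfrak H-Y)_+^{\alpha}}{\Gamma(\alpha+1)}\,d\omega,\qquad \alpha=\frac{DN}{2}. \tag{3.1}
$$

Here $d\omega=\mathcal M^N d^{DN}r/N!$ and $\mathcal M=(2\pi m/h^2)^{D/2}$. When $N$ fluctuates, $d\omega$ includes a sum over $N$. When $V$ fluctuates, it includes an integral over $V$, either with a constant weight or with shell particle counting [13]. We assume that $\Sigma$ is finite.

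We introduce

$$
b=\frac{\Sigma'}{\Sigma},\qquad \kappa=\left(\frac1b\right)'=1-\frac{\Sigma\,\Sigma''}{\Sigma'^2}. \tag{3.2}
$$

Thus $1/kb$ is the Boltzmann–Gibbs temperature, which is the one that enters the zeroth law [8,9], and $k/\kappa$ is the Boltzmann–Gibbs specific heat. Differentiating (1.1) gives

$$
\beta=bJ,\qquad J=\Sigma^{1-q}e^{(1-q')\ln_q\Sigma}. \tag{3.3}
$$

Put $\Delta=-d\ln J/d\ln\Sigma$. Since $(\ln b)'=-b\kappa$, we have $(\ln T)'=b(\kappa+\Delta)$, and hence

$$
C=\frac{kJ}{\kappa+\Delta},\qquad \Delta=q-1+(q'-1)\,\Sigma^{1-q}. \tag{3.4}
$$

Let $c=(1-q')/(1-q)$. Formulas containing $c$ presuppose $q,q'\ne1$. Equation (3.3) says that $w=c\,\Sigma^{1-q}$ solves $we^w=ce^cJ$. For every interaction we therefore have

$$
\ln\Sigma=G(\beta/b),\qquad G(J)=\frac1{1-q}\ln\frac{W(ce^cJ)}{c},\qquad \Delta=(q-1)\left[1+W(ce^cJ)\right]. \tag{3.5}
$$

At large $\Sigma$ we have $w<-1$ precisely when $q<1<q'$. The branch is then $W_{-1}$, and in all other cases it is $W_0$.

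As $\Sigma\to\infty$, $\Delta$ tends to $q-1$ if $q>1$, equals $q'-1$ if $q=1$, and tends to $+\infty$ if $q<1<q'$. For $q\le1$ and $\Sigma\ge1$ we also have $\Sigma^{1-q}\ge1$. Hence there are constants $\varepsilon>0$ and $\Sigma_0$, depending only on $(q,q')$, such that

$$
\begin{aligned}
\Delta&\ge\varepsilon &&\text{for }\Sigma\ge\Sigma_0, &&\text{if }\max(q,q')>1,\\
\Delta&\le q+q'-2 &&\text{for }\Sigma\ge1, &&\text{if }\max(q,q')\le1.
\end{aligned} \tag{3.6}
$$

In particular $dG/d\ln J=-1/\Delta$ is bounded at large $\Sigma$. To find the sign of $C$ it remains to control $\kappa$.

### 3.2 A convexity property and finite systems

Suppose that $\alpha\ge a>2$ in all terms of (3.1). Then, for $j=0,1,2$ and any $\tau>0$,

$$
\Sigma^{(j)}(\mathfrak H)=\int\frac{(\mathfrak H-Y)_+^{\alpha-j}}{\Gamma(\alpha-j+1)}\,d\omega\le\frac{j!}{\tau^j}\,\Sigma(\mathfrak H+\tau). \tag{3.7}
$$

The inequality follows from Taylor's formula for the integrand of (3.1). It also justifies the differentiation under the integral.

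For $j=0,1$, the quantity $(\Sigma^{(j)})^{1/(a-j)}$ is a weighted $L^{a-j}$ norm of $(\mathfrak H-Y)_+^{(\alpha-j)/(a-j)}$. This function is nonnegative and convex in $\mathfrak H$. By Minkowski's inequality,

$$
\Sigma^{1/a}\quad\text{and}\quad(\Sigma')^{1/(a-1)}\quad\text{are convex functions of }\mathfrak H. \tag{3.8}
$$

Now fix $N$ and take $a=\alpha$. Since $(\Sigma^{1/\alpha})''=\alpha^{-1}\Sigma^{1/\alpha}b^2(1/\alpha-\kappa)$, we obtain

$$
\kappa\le1/\alpha . \tag{3.9}
$$

This bound is also implicit in the kinetic energy fluctuation formula of Ref. [12].

There is no comparable pointwise lower bound, but there is one on average. Suppose that $Y_0=\operatorname{ess\,inf}Y$ is finite. From (3.7), $0<1/b\le(\mathfrak H-Y_0)/\alpha$, so $1/b$ tends to zero at $Y_0$. Integrating (3.2),

$$
\int_{Y_0}^{\mathfrak H_1}\left(\frac1\alpha-\kappa\right)d\mathfrak H=\frac{\mathfrak H_1-Y_0}{\alpha}-\frac1{b(\mathfrak H_1)}\le\frac{\mathfrak H_1-Y_0}{\alpha}. \tag{3.10}
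$$

The integrand is nonnegative, and it is at least $1/\alpha+\varepsilon$ wherever $\kappa\le-\varepsilon$. Such points therefore fill at most a fraction $1/(1+\varepsilon\alpha)$ of the interval. Combining these facts with (3.4) and (3.6), we arrive at the following statement.

**Result 1.** *Consider the $(N,V,E)$ or the $(N,P,H)$ ensemble with $DN>4$ and any potential $U$.*

*(a) If $\max(q,q')\le1$ and $q+q'<2-2/(DN)$, then $C<0$ in every state with $\Sigma\ge1$.*

*(b) If $\max(q,q')>1$ and $U$ is bounded below, then $C>0$ in every state with $\Sigma\ge\Sigma_0$, except on a set of values of $\mathfrak H$ that fills at most a fraction $(1+\varepsilon DN/2)^{-1}$ of any interval $(Y_0,\mathfrak H_1)$.*

### 3.3 The thermodynamic limit

Let $n$ measure the size of the system. It is $N$ in the first two ensembles, $V$ in the third, and a scale for $\mathsf R$ in the fourth. We assume that the Boltzmann–Gibbs entropy has a thermodynamic limit on an open interval $I$:

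$$
\frac1n\ln\Sigma(n\eta)\to\sigma(\eta),\qquad 0<\sigma(\eta)<\infty,\qquad \eta\in I. \tag{3.11}
$$

In the open ensembles we also assume stability, $U\ge-BN$ with $B$ independent of $n$. For these ensembles, and in this section only, we omit the terms with $DN\le4$, which need not be twice differentiable.

We first show that small particle numbers are negligible in the open ensembles. Fix a compact subinterval of $I$. Since $\sigma$ is nondecreasing, it has a minimum $\sigma_{\min}>0$ there. Let $\Sigma_<$ collect the terms with $N<\delta n$, where $0<\delta<1$. For any $s>0$, stability and the inequality $t_+^\alpha/\Gamma(\alpha+1)\le s^{-\alpha}e^{st}$ give

$$
\Sigma_<(\mathsf L)\le e^{s\mathsf L}\sum_{N<\delta n}\frac{(An)^N}{N!}\le e^{s\mathsf L}\left(\frac{eA}{\delta}\right)^{\delta n},\qquad
\Sigma_<(\mathsf R)\le e^{s\mathsf R}\sum_{N<\delta n}A^{N+1}. \tag{3.12}
$$

The constant $A\ge1$ depends on $s$ but not on $n$ or $\delta$. Choosing first $s$ and then $\delta$ small, we get $\Sigma_<(n\eta+\tau)\le e^{n\sigma_{\min}/2}$ on the subinterval, for fixed $\tau$ and large $n$. By (3.7) the first two derivatives of $\Sigma_<$ at $n\eta$ obey the same bound up to a constant. We set $\Sigma_<$ aside for the moment, which does not affect (3.11).

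In all four ensembles (3.8) now holds with $a=a_0n$, where $a_0=D/2$ or $a_0=D\delta/2$. The convex functions $F_n(\eta)=\Sigma(n\eta)^{1/a}$ converge to $F=e^{\sigma/a_0}$, which is therefore convex. So $\sigma$ has one-sided derivatives $\sigma'_-\le\sigma'_+$, and they differ at no more than countably many points. If $\sigma$ is concave, the reverse inequality also holds, and $\sigma$ is differentiable everywhere.

Next we use the convexity argument of Griffiths [14]. Comparison with difference quotients places every limit point of $F_n'(\eta)$ in $[F'_-(\eta),F'_+(\eta)]$. Because $F_n'/F_n=b/a_0$, this means

$$
\sigma'_-(\eta)\le\liminf b(n\eta)\le\limsup b(n\eta)\le\sigma'_+(\eta). \tag{3.13}
$$

Suppose that $\sigma'(\eta)$ exists and is positive. Then $b(n\eta)\to\sigma'(\eta)$. The one-sided derivatives are continuous at $\eta$, so by (3.13) $b$ stays between positive constants at each nearby point. As $\Sigma'=b\Sigma$, the convex functions $(\Sigma')^{1/(a-1)}$ converge near $\eta$ to the same limit $F$. Applying the argument a second time, to these functions, we find

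$$
\frac{\Sigma'}{\Sigma}\to\sigma'(\eta),\qquad\frac{\Sigma''}{\Sigma'}\to\sigma'(\eta),\qquad\text{and so}\qquad\kappa\to0. \tag{3.14}
$$

Restoring $\Sigma_<$ changes $\Sigma$, $\Sigma'$ and $\Sigma''$ by exponentially small fractions, so (3.14) persists. Since $\Sigma\to\infty$, equations (3.4) and (3.6) now give the sign rule.

**Result 2.** *Let $(q,q')\ne(1,1)$, and let the assumptions above hold in any of the four ensembles. The derivative $\sigma'$ exists outside a countable set, and everywhere if $\sigma$ is concave. At each $\eta$ with $\sigma'(\eta)>0$, and for all large $n$,*

$$
\boxed{\;C>0\ \text{ if }\ \max(q,q')>1,\qquad C<0\ \text{ if }\ \max(q,q')\le1.\;} \tag{3.15}
$$

For a stable and tempered pair potential in cubic boxes, at a density below close packing and an energy per particle above the ground state, the microcanonical limit $\sigma$ exists, is finite and is concave [15]. For such systems there are no exceptional energies, even at phase coexistence. Concavity is not needed for (3.15) itself. The rule therefore also covers long range models whose Boltzmann–Gibbs specific heat is negative.

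A point where $\sigma'$ fails to exist is a jump of the Boltzmann–Gibbs temperature (see, for example, Ref. [16]). Such points have to be excluded. To see this, let $U$ take the values $0$ and $E_0/2$, with $E_0\propto N$, on sets of configurations whose volumes are in the ratio $1:2^\alpha$. At $E=E_0$ both sets contribute equally to $\Sigma$, and (3.7) gives

$$
\kappa=1-\frac{10}{9}\left(1-\frac1\alpha\right)\to-\frac19 .
$$

If $V/N$ is large enough that $\Sigma\to\infty$, then $C<0$ at this energy for $1<q<10/9$.

### 3.4 More than two parameters

Let $\phi_q(t)=(e^{(1-q)t}-1)/(1-q)$. Define $\Phi_0(t)=t$ and $\Phi_i=\phi_{q_i}\circ\Phi_{i-1}$, and take $S=k\,\Phi_M(\ln\Sigma)$. The case $M=2$ is (1.1), and $M=3$ is the entropy of Ref. [7]. Since $\Phi_i'=e^{(1-q_i)\Phi_{i-1}}\Phi_{i-1}'$, equation (3.4) holds with

$$
J=\Phi_M',\qquad \Delta=\sum_{i=1}^M(q_i-1)\,\Phi_{i-1}' . \tag{3.16}
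$$

Parameters equal to one may be deleted. If all the remaining ones are below one, then $\Phi_i'\ge1$ for $t\ge0$, and $\Delta\le\sum_i(q_i-1)<0$.

Otherwise let $p$ be the first index with $q_p>1$. As $t\to\infty$, the ratio $\Phi_i'/\Phi_{i-1}'$ diverges for $i<p$ and tends to zero for $i=p$. It stays bounded for $i>p$, because $\Phi_p$ is bounded. The term $i=p$ therefore dominates (3.16), and that term is at least $q_p-1$.

Hence Result 2 holds for any number of parameters, not all equal to one, with $\max(q,q')$ replaced by $\max_i q_i$.

## 4. Application: the classical ideal gas

### 4.1 Microcanonical ensemble

For $U=0$ the phase space volume is a pure power,

$$
\Sigma=\Xi\,E^\gamma,\qquad\gamma=\frac{DN}2,\qquad\Xi=\frac{(V\mathcal M)^N}{N!\,\Gamma(\gamma+1)}, \tag{4.1}
$$

so that $b=\gamma/E$ and $\kappa=1/\gamma$. We define

$$
\theta=1+\gamma(q-1),\qquad\rho=\frac{\gamma(q'-1)}{\theta},\qquad\beta_1=\gamma\,\Xi^{1/\gamma}. \tag{4.2}
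$$

In terms of $y=\Sigma^{1-q}$ we have $b=\beta_1y^{1/(\theta-1)}$, and (3.3) becomes

$$
\beta=\beta_1\,y^{\theta/(\theta-1)}e^{c(y-1)}. \tag{4.3}
$$

In Ref. [6] a factor $1/E$ was dropped at this point to make the equation solvable. This is not necessary. Raising (4.3) to the power $(\theta-1)/\theta$ gives $ye^{\rho(y-1)}=(\beta/\beta_1)^{(\theta-1)/\theta}$, which is Lambert's equation for $w=\rho y$. Moreover $\gamma(\kappa+\Delta)=\theta(1+w)$. For every $N\ge1$ we thus obtain

$$
w=W\!\left(\rho e^{\rho}\Big(\frac{\beta}{\beta_1}\Big)^{(\theta-1)/\theta}\right),\qquad
E=\Xi^{-1/\gamma}\left(\frac w\rho\right)^{1/(1-\theta)},\qquad
C_V=\frac{k\beta E}{\theta\,(1+w)}. \tag{4.4}
$$

States with $\rho y>-1$ lie on $W_0$, and those with $\rho y<-1$ lie on $W_{-1}$. In the special case $\theta=0$, equation (4.3) gives $E=\Xi^{-1/\gamma}[1+c^{-1}\ln(\beta/\beta_1)]$.

As $q'\to1$ the principal branch of (4.4) reduces to the Tsallis form $E=\Xi^{-1/\gamma}(\beta/\beta_1)^{-1/\theta}$. As $q\to1$ this becomes $E=\gamma kT$. The Boltzmann–Gibbs limit, which the large $N$ formulas do not reproduce, is thus recovered.

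The sign of $C_V$ is that of $\theta+\gamma(q'-1)\Sigma^{1-q}$. This expression is monotonic in $\Sigma$ and equals $1+\gamma(q+q'-2)$ at $\Sigma=1$. It can change sign only at

$$
\Sigma_*=(-\rho)^{1/(q-1)}, \tag{4.5}
$$

which is the branch point of $W$. Comparing the signs at $\Sigma=1$ and as $\Sigma\to\infty$ gives Table 2.

**Table 2.** Sign of the specific heat for $\Sigma=\Xi\,\mathfrak H^\gamma\ge1$.

| | $q+q'>2-1/\gamma$ | $q+q'<2-1/\gamma$ |
|---|---|---|
| $\max(q,q')>1$ | positive | negative below $\Sigma_*$, positive above |
| $\max(q,q')=1$ | positive | negative |
| $\max(q,q')<1$ | positive below $\Sigma_*$, negative above | negative |

In the first row $\Sigma_*\to(-c)^{1/(q-1)}$ as $N\to\infty$. Negative values are then confined to a bounded number of microstates.

The negative sign reported in Ref. [6] for $q'<1<q$ has a simple origin. The energy there has the form $[\mathsf aW_0]^{1/(1-\theta)}$ with $\mathsf a=\Xi^{q-1}/c$. Its derivative contains a factor $\mathsf a$ which is missing from the published specific heat, and $\mathsf a<0$ in that region.

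### 4.2 Isoenthalpic-isobaric ensemble

Shell particle counting gives $\Sigma=\Xi H^\gamma$ [6], where now

$$
\gamma=\nu N,\qquad \nu=\frac D2+1,\qquad\Xi=\frac{(\mathcal M/P)^N}{\Gamma(\nu N+1)}. \tag{4.6}
$$

With these constants, (4.4) gives $H$ and $C_P$ exactly, and Table 2 applies unchanged.

### 4.3 $(\mu,V,\mathsf L)$ ensemble

Put $d=D/2$ and $\lambda=V\mathcal M$. The two-sided Laplace transform of $(\mathsf L+\mu N)_+^{dN}/\Gamma(dN+1)$ is $s^{-1}(s^{-d}e^{\mu s})^N$. Summing over $N$ and inverting the transform, we get for every real $\mu$ and $\mathsf L\ne0$

$$
\Sigma=\sum_{N\ge0}\frac{\lambda^N(\mathsf L+\mu N)_+^{dN}}{N!\,\Gamma(dN+1)}
=\frac1{2\pi i}\int_{s_1-i\infty}^{s_1+i\infty}\exp\left(s\mathsf L+\lambda s^{-d}e^{\mu s}\right)\frac{ds}{s}. \tag{4.7}
$$

Here $s_1>0$ is arbitrary and the integral is a principal value.

Let $V\to\infty$ at fixed $\eta=\mathsf L/V\neq0$, with $\eta>0$ if $\mu\le0$. The exponent in (4.7) is strictly convex for $s>0$ and diverges at both ends. Its unique minimum $s_*$ does not depend on $V$ and satisfies

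$$
s_*\mathsf L=\bar N(d-\mu s_*),\qquad\bar N=\lambda s_*^{-d}e^{\mu s_*}. \tag{4.8}
$$

The terms with $dN\le2$, and their derivatives, vanish for large $V$ if $\eta<0$. If $\eta>0$ they grow at most polynomially. In either case they are negligible against $e^{s_*\mathsf L+\bar N}$.

For the other terms, put $s=s_*(1+it)$ and $\varphi(t)=(1+it)^{-d}e^{i\mu s_*t}$. Their contribution to $\Sigma^{(j)}$, $j=0,1,2$, is

$$
\frac{s_*^{\,j}e^{s_*\mathsf L}}{2\pi}\int_{-\infty}^{\infty}(1+it)^{j-1}e^{is_*\mathsf Lt}\sum_{N\ge N_1}\frac{(\bar N\varphi)^N}{N!}\,dt, \tag{4.9}
$$

where $N_1$ is the least integer with $dN_1>2$. The sum is bounded by $(\bar N|\varphi|)^{N_1}e^{\bar N|\varphi|}$, and $|\varphi|=(1+t^2)^{-d/2}$. So the integral converges absolutely, and for fixed $t_0>0$ the region $|t|>t_0$ is exponentially small compared with $e^{\bar N}$.

In the region $|t|\le t_0$ the sum may be replaced by $e^{\bar N\varphi}$ at a polynomial cost. By (4.8) the exponent is then $\bar N[1-vt^2/2+O(t^3)]$, with $v=d+(d-\mu s_*)^2$. Laplace's method gives

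$$
\Sigma^{(j)}=\frac{s_*^{\,j}\,e^{s_*\mathsf L+\bar N}}{\sqrt{2\pi\bar Nv}}\left[1+\frac1{\bar N}\Big(A_0+A_1j-\frac{j^2}{2v}\Big)+O(V^{-2})\right]. \tag{4.10}
$$

The constants $A_0$ and $A_1$ do not depend on $j$. The only term quadratic in $j$ comes from the Gaussian average of $-(j-1)(j-2)t^2/2$.

It follows that $b=s_*+O(1/V)$ and $\kappa=1/(\bar Nv)+O(V^{-2})$. Equations (3.5) and (3.4) now give the caloric equation and the specific heat:

$$
s_*\mathsf L+\bar N-\tfrac12\ln(2\pi\bar Nv)=G(\beta/s_*)+O(1/V),\qquad
C_V=\frac{kJ}{\Delta+1/(\bar Nv)+O(V^{-2})}. \tag{4.11}
$$

The volume used in Refs. [6,7] is the exponential in (4.7) evaluated at $s=d/\mu$. This is the minimum only when $\mu>0$ and $\mathsf L=0$. For $\mu>0$ and $\eta\ne0$ it overestimates $\Sigma$ by a factor exponential in $V$. For $\mu\le0$ it does not apply.

### 4.4 $(\mu,P,\mathsf R)$ ensemble

With $\Lambda=\mathcal M/P$ and $\nu=D/2+1$, the sum to be evaluated is [6]

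$$
\Sigma=\sum_{N\ge0}\frac{\Lambda^N(\mathsf R+\mu N)_+^{\nu N}}{\Gamma(\nu N+1)}. \tag{4.12}
$$

Put $x=-\mu\Lambda^{1/\nu}/\nu$. For $\mu>0$ the $N$th term is of order $(e|x|)^{\nu N}N^{-1/2}$. The sum thus converges precisely when $x>-1/e$, which we assume. We also take $\mathsf R>0$.

Two special cases are classical. For $\nu=1$, (4.12) is the series that solves a linear delay equation [10,17]. For $\mu=0$ it is a Mittag-Leffler function, which splits into pole terms and a cut integral [18]. We combine the two methods.

The Laplace transform of (4.12) is a geometric series,

$$
\hat\Sigma(s)=\frac{1}{s\,[1-\psi(s)]},\qquad\psi(s)=\Lambda s^{-\nu}e^{\mu s}, \tag{4.13}
$$

where the power has its principal value. We invert along a line $\operatorname{Re}s=s_1$ with $\psi(s_1)<1$. For $\mu>0$ we take $s_1=\nu/\mu$, and for $\mu\le0$ any large $s_1$ will do.

The poles satisfy $\nu\operatorname{Log}s-\mu s=\ln\Lambda+2\pi ij$ for some integer $j$. With $\zeta_j=e^{2\pi ij/\nu}$ and $w=-\mu s/\nu$, this implies $we^w=x\zeta_j$. The poles therefore have the form

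$$
s_{jl}=\Lambda^{1/\nu}\zeta_j\,e^{-w_{jl}},\qquad w_{jl}=W_l(x\zeta_j). \tag{4.14}
$$

At a simple pole, the residue of $e^{s\mathsf R}\hat\Sigma$ is $e^{s\mathsf R}/(\nu-\mu s)=e^{s\mathsf R}/[\nu(1+w)]$. We now find the poles to the left of the line and close the contour.

*The case $\mu\ge0$.* A pole to the left of the line obeys $|s|^\nu\le\Lambda e^{\mu s_1}<s_1^\nu$. Hence $|w|<1$, and $l=0$ by Section 2. Conversely, the poles with $l=0$ have $|s|<s_1$.

For even $D$, the exponent $\nu$ is an integer and all $\nu$ roots of unity occur. For odd $D$, the number $\operatorname{Im}\operatorname{Log}s=\vartheta-\operatorname{Im}W_0(xe^{i\vartheta})$, with $\vartheta=2\pi j/\nu$, must lie in $(-\pi,\pi)$. As a function of $\vartheta$ it has derivative $\operatorname{Re}(1+w)^{-1}>0$ and equals $\pm\pi$ at $\vartheta=\pm\pi$. The condition is thus $|j|<\nu/2$.

For large $|s|$ in the half plane $\operatorname{Re}s\le s_1$ we have $\hat\Sigma=O(1/|s|)$. Jordan's lemma then allows us to close the contour.

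*The case $\mu<0$.* All poles lie to the left of the line. For even $D$, every root of unity and every branch occurs. For odd $D$ the pole equation reads $w+\operatorname{Log}w=\ln x+2\pi ij/\nu$, and $x\zeta_j$ is never negative. By (2.1), each $j\in\mathbb Z$ gives exactly one pole, with $l$ the integer nearest to $j/\nu$.

We close the contour along the curves $\nu\arg s+|\mu|\operatorname{Im}s=\pm(2p+1)\pi$, with $p$ a large integer. They have height of order $p$ and slope $O(1/p)$. On them $\psi<0$, so $|\hat\Sigma|\le1/|s|$, and their contribution is $O(1/p)$. Between them the integrand tends to zero as $\operatorname{Re}s\to-\infty$.

At a pole, $|e^{s\mathsf R}|=(\Lambda|s|^{-\nu})^{\mathsf R/|\mu|}$, so the residue is $O(|s|^{-1-\nu\mathsf R/|\mu|})$. Since $|s|$ grows at least linearly with the index, the sum of residues converges absolutely.

*The cut.* The origin contributes nothing, because $\hat\Sigma=O(|s|^{\nu-1})$ there. For odd $D$ the negative axis is a cut. It is free of poles, since $s^\nu$ is purely imaginary on it. Its contribution is $-\pi^{-1}\int_0^\infty e^{-r\mathsf R}\operatorname{Im}\hat\Sigma(re^{i\pi})\,dr$. Collecting the terms, we arrive at the exact volume.

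**Result 3.** *For $x>-1/e$ and every $\mathsf R>0$,*

$$
\Sigma(\mu,P,\mathsf R)=\frac1\nu\sum_{(j,l)}\frac{e^{s_{jl}\mathsf R}}{1+w_{jl}}
-\frac{\sin\pi\nu}{\pi}\int_0^\infty\frac{\Lambda\,r^{\nu-1}e^{-(\mathsf R+\mu)r}}{r^{2\nu}+\Lambda^2e^{-2\mu r}}\,dr, \tag{4.15}
$$

*where the sum runs over*

- *$-\nu/2<j\le\nu/2$ and $l=0$, if $\mu\ge0$;*
- *$-\nu/2<j\le\nu/2$ and all $l\in\mathbb Z$, if $\mu<0$ and $D$ is even;*
- *all $j\in\mathbb Z$, with $l$ the integer nearest to $j/\nu$, if $\mu<0$ and $D$ is odd.*

*When $\nu$ is an even integer and $x=1/e$, two poles merge, and the sum of their terms is replaced by its limit.*

For even $D$ the integral term vanishes. In two dimensions with $\mu\ge0$, for instance, the infinite series (4.12) equals a sum of just two exponentials.

The dominant pole is $s_0=\Lambda^{1/\nu}e^{-W_0(x)}$. Indeed, $\psi<1$ on $(s_0,s_1]$, and $|\psi(s)|<\psi(\operatorname{Re}s)$ at nonreal points of the right half plane. All other poles in (4.15) therefore have $\operatorname{Re}s<s_0$, and only finitely many have $\operatorname{Re}s>0$.

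For large $\mathsf R$ the residue estimate allows two termwise differentiations. The cut integral and its derivatives remain bounded. Hence, for some $\chi>0$ and $j=0,1,2$,

$$
\Sigma^{(j)}=\frac{s_0^{\,j}\,e^{s_0\mathsf R}}{\nu\,[1+W_0(x)]}\left[1+O(e^{-\chi\mathsf R})\right]. \tag{4.16}
$$

So $b-s_0$ and $\kappa$ are exponentially small. From (3.4) and (3.5), the Ray energy and the specific heat are

$$
\mathsf R=\frac1{s_0}\left\{\frac1{1-q}\ln\frac{W(ce^c\beta/s_0)}{c}+\ln\big(\nu[1+W_0(x)]\big)\right\}+O(e^{-\chi\mathsf R}), \tag{4.17}
$$

$$
C_P=\frac{k\beta}{s_0\,(q-1)\left[1+W(ce^c\beta/s_0)\right]}\left[1+O(e^{-\chi\mathsf R})\right]. \tag{4.18}
$$

The branch of $W(ce^c\beta/s_0)$ is the one specified below (3.5). Lambert's function enters twice here: once through the deformed entropy and once through the sum over $N$.

References [6,7] have the growth rate $\nu/\mu$ in place of $s_0$. For $\mu>0$ the true rate is smaller by the factor $|W_0(x)|<1$. For $\mu<0$ the two rates have opposite signs.

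## 5. Gases under gravity

### 5.1 Ideal gas in a container of finite height

Let the container have base area $\mathcal A$ and height $\mathsf H$, and let $\alpha=DN/2>2$. In a uniform field $g$, equation (3.1) reads

$$
\Sigma(E)=\frac{(\mathcal A\mathcal M)^N}{N!\,\Gamma(\alpha+1)}\int_{[0,\mathsf H]^N}\Big(E-mg\sum_iz_i\Big)_+^{\alpha}\,d^Nz. \tag{5.1}
$$

In Ref. [6] this integral is expanded into an alternating sum, and the sign of $C_V$ at finite height is left undetermined.

We use the Borell–Brascamp–Lieb theorem [19] instead. It states that if $f(E,z)\ge0$ is concave on a convex subset of $\mathbb R^{1+N}$ and vanishes outside it, then $(\int f^\alpha d^Nz)^{1/(\alpha+N)}$ is concave wherever it is positive. This applies to (5.1), so $\Sigma^{1/(\alpha+N)}$ is concave. Together with (3.9), this gives

$$
\frac{2}{(D+2)N}+\Delta\;\le\;\frac{kJ}{C_V}\;\le\;\frac{2}{DN}+\Delta \tag{5.2}
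$$

for every energy, height and field strength.

Both bounds are sharp. The upper bound on $\kappa$ is approached as $E\to\infty$. The lower one is attained for $E\le mg\mathsf H$, where $\Sigma=\Xi E^\gamma$ with

$$
\gamma=\alpha+N,\qquad \Xi=\frac{(\mathcal A\mathcal M/mg)^N}{N!\,\Gamma(\gamma+1)}. \tag{5.3}
$$

In that range, and hence at all energies in an infinite column, (4.4) is the exact solution.

By (5.2), whenever Table 2 assigns the same sign to $\gamma=\alpha$ and $\gamma=\alpha+N$ at a given $\Sigma$, that is the sign under gravity. In particular, $C_V>0$ for all $\Sigma\ge1$ if $q+q'\ge2$. Moreover, Result 1(b) holds here with no exceptional energies.

### 5.2 Hard rods in one dimension

Consider $N\ge5$ rods of length $\ell$ in a vertical segment of length $L>N\ell$, with centres $z_1<\dots<z_N$. The usual shift $r_i=z_i-(i-\tfrac12)\ell$ maps the allowed configurations onto $0\le r_1\le\dots\le r_N\le L-N\ell$. The potential energy becomes $mg\sum_ir_i+mg\ell N^2/2$.

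The phase space volume is therefore (5.1) with $D=1$, $\mathcal A=1$ and $\mathsf H=L-N\ell$, evaluated at $E-mg\ell N^2/2$. Consequently

$$
\frac2{3N}+\Delta\le\frac{kJ}{C_V}\le\frac2N+\Delta , \tag{5.4}
$$

and the conclusions of Section 5.1 carry over. For $L\to\infty$, equation (4.4) with $\gamma=3N/2$ gives the shifted energy and the specific heat exactly.

## 6. Conclusions

For the Schwämmle–Tsallis entropy, the sign of the macroscopic specific heat is decided by the larger of the two parameters. The reason is that the kinetic energy makes suitable roots of $\Sigma$ and $\Sigma'$ convex. This forces the interaction dependent term $\kappa$ in (3.4) to vanish in the thermodynamic limit.

The rule holds in all four adiabatic ensembles and for any number of deformation parameters. It presupposes that the Boltzmann–Gibbs entropy has a positive, increasing thermodynamic limit, and it can fail at temperature jumps. At fixed particle number, Result 1 needs no limit at all and gives the rule outside a fraction $O(1/N)$ of the energies.

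For the ideal gas, the Lambert form of the energy and the enthalpy is exact at every $N$, and it requires both real branches. The phase space volume of the $(\mu,P,\mathsf R)$ ensemble is given exactly by (4.15), a formula which is independent of the entropy and so also applies in Boltzmann–Gibbs statistics. For the $(\mu,V,\mathsf L)$ ensemble we have an exact integral and its expansion, but no closed form.

The proof of the sign rule uses the classical quadratic kinetic energy. Whether the rule extends to relativistic gases, or to quantum systems with a smoothed counting function, remains open.
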